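\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\LL}{\mathcal{L}}
\newcommand{\pr}{\hat{\partial}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fix}{fix}

\begin{document}

\title{Counting Fixed Points in the Promotion Markov Chain\\ on Linear Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The promotion Markov chain of Ayyer, Klee, and Schilling extends the Tsetlin library to the linear extensions of a poset. Poznanovi\'c and Stasikelis proved that its eigenvalues are linear in the transition probabilities when the poset is a union of ordinal sums of rooted forests and ladders, and they gave a recursion that computes them. We give a short elementary proof of this theorem by counting the fixed points of products of promotion operators. The proof does not assume the case of forests, and it yields a closed formula for the eigenvalues and their multiplicities. It applies to a larger class of posets, which we show to consist of all posets with linear eigenvalues.
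\end{abstract}

\noindent{\bf Keywords: promotion, linear extension, Tsetlin library, eigenvalues, fixed points}

\section{Introduction}\label{S:intro}

This paper concerns the spectrum of the promotion Markov chain, a random walk on the linear extensions of a finite poset $P$ defined by Ayyer, Klee, and Schilling~\cite{AKS14a}. They found that the eigenvalues are linear in the transition probabilities when $P$ is a rooted forest. Poznanovi\'c and Stasikelis~\cite{PS18} extended this to unions of ordinal sums of rooted forests and ladders, where negative coefficients begin to appear. Our aim is a short proof of their theorem that starts from the definitions.

For an antichain the walk is the Tsetlin library. Its eigenvalues were determined in~\cite{Don91,KR91,Pha91}, and Fill~\cite{Fil96} read them off a formula for the multi-step transition probabilities. Generalizations to hyperplane arrangements~\cite{BHR99}, left regular bands~\cite{Bro00}, and $\mathcal R$-trivial monoids~\cite{ASST15} explain linearity through the structure of a monoid, and the theorem for forests was proved in this way. The two proofs of the theorem for forests and ladders that we know also rest on monoids. The first~\cite{PS18} uses $\mathcal R$-triviality to triangularize the operators of a forest simultaneously. It then carries a triangular form and an auxiliary property of the eigenvalues through an induction that breaks one covering relation at a time. The second~\cite{PS19}, written for a more general walk on trees, places the monoid in the class $\mathbf{DO(Ab)}$ and applies the character theory of Steinberg~\cite{Ste06,Ste08}. It returns to the induction to make the eigenvalues explicit.

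We compute the traces of the powers of the transition matrix instead. This amounts to counting the linear extensions fixed by a sequence of moves, which takes two short lemmas. No representation theory, triangular form, or induction on posets is needed, and the theorem for forests comes out as a special case.

Several ingredients have precedents. Recovering a spectrum from traces is classical. Multiplicities are obtained from fixed points by M\"obius inversion in~\cite{Ste08,ASST15}, following~\cite{Bro00}. In those papers representation theory supplies the eigenvalues, whereas here the count supplies them too. For forests and ladders, Lemma~\ref{pair} is a form of~\cite[Lemma~22]{PS18}, and the argument in Lemma~\ref{fixed} is related to the common-suffix arguments of~\cite{AKS14a,PS18}.

Section~\ref{S:background} contains the definitions and the statements. In Section~\ref{S:pair} we follow the relative order of two elements under promotion, and in Section~\ref{S:proof} we complete the proof. Section~\ref{S:other}, which is not needed for that proof, settles a conjecture from~\cite{PS18} and determines all posets with linear eigenvalues.

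\section{Background and main results}\label{S:background}

Let $P$ be a poset on $[n]=\{1,\dots,n\}$. We write its linear extensions as words $\pi=\pi_1\cdots\pi_n$, denote the set of them by $\LL(P)$, and put $e(P)=|\LL(P)|$, with $e(\emptyset)=1$. The operator $\tau_i$ exchanges $\pi_i$ and $\pi_{i+1}$ if they are incomparable and otherwise does nothing. For $k\in P$, \emph{promotion at $k$} is the map
\[
\pr_k\pi=\tau_{n-1}\cdots\tau_{i+1}\tau_i\,\pi,\qquad\text{where }\pi_i=k.
\]
Let $G_k$ be the matrix indexed by $\LL(P)$ with $1$ in the entries $(\pi,\pr_k\pi)$ and $0$ elsewhere. The promotion Markov chain has transition matrix $M^P=\sum_k x_kG_k$. We treat the $x_k$ as indeterminates.

An \emph{upset} is a subset closed under going up. Define integers $d(R)$, for finite posets $R$, by the recursion $e(R)=\sum_U d(R\setminus U)$, where $U$ runs over the upsets of $R$. Then for every upset $S$ of $R$,
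\begin{equation}\label{der}
e(R\setminus S)=\sum_{\substack{T\supseteq S\\ T\text{ upset of }R}}d(R\setminus T).
\end{equation}
The left side counts the maximal chains from $S$ to $R$ in the lattice of upsets. So, by M\"obius inversion, $d(R\setminus S)$ is the \emph{derangement number} $d_S$ used in~\cite{Bro00,AKS14a,PS18}.

A \emph{rooted forest} is a poset in which every element has at most one upper cover.

\begin{thm}[\cite{AKS14a}]\label{forest}
If $F$ is a rooted forest, then
\[
\det(\lambda I-M^F)=\prod_{T\text{ upset of }F}\Big(\lambda-\sum_{k\in T}x_k\Big)^{d(F\setminus T)}.
\]
\end{thm}

We write $+$ for disjoint union and $\oplus$ for ordinal sum. A \emph{ladder} is an ordinal sum of antichains of size one or two, called its \emph{levels}; it may be empty. The theorem we reprove is~\cite[Theorem~5]{PS18}. We state it with the recursion it refers to, \cite[Theorem~10]{PS18}, written out for these posets.

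\begin{thm}[\cite{PS18}]\label{main}
Let $P=F_1\oplus L_1+\dots+F_r\oplus L_r$, where the $F_i$ are rooted forests and the $L_i$ are ladders. Then the eigenvalues of $M^P$ are linear forms in $x_1,\dots,x_n$, and they can be computed as follows.

List the two-element levels of the ladders, in any order, as $\{a_1,b_1\},\dots,\{a_m,b_m\}$. Let $F$ be the rooted forest obtained from $P$ by imposing $a_j\prec b_j$ for all $j$, and start from the multiset of eigenvalues of $M^F$ given by Theorem~\ref{forest}. For $j=1,\dots,m$ in turn, replace each member $\ell=\sum c_kx_k$ by the two forms $\ell$ and
\begin{equation}\label{rule}
\ell'=\begin{cases}
\displaystyle\sum_{k\npreceq a_j,\ k\npreceq b_j}c_kx_k-\sum_{k\prec a_j}c_kx_k&\text{if $c_{a_j},c_{b_j}$ are both zero or both nonzero,}\\[3ex]
\ell-c_{b_j}x_{b_j}+c_{b_j}x_{a_j}&\text{if $c_{a_j}=0$ and $c_{b_j}\neq0$.}
\end{cases}
\end{equation}
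One of these cases always applies, and the final multiset is the spectrum of $M^P$.
\end{thm}

Our proof uses only two properties of these posets. A \emph{pairing} of a poset $P$ is a family of disjoint two-element antichains $Q_j=\{a_j,b_j\}$, $j\in[m]$, called \emph{pairs}, such that
\begin{enumerate}
\item[(A)] $a_j$ and $b_j$ have the same elements strictly above them;
\item[(B)] the elements strictly above any given element form a ladder whose two-element levels are pairs.
\end{enumerate}
In Theorem~\ref{main} the two-element levels of the $L_i$ form a pairing. A rooted forest has the empty pairing.

For $J\subseteq[m]$, let $P_J$ be the order generated by $P$ together with $b_j\prec a_j$ for $j\in J$ and $a_j\prec b_j$ for $j\notin J$. No cycle arises: the number of elements above a given one in $P$ drops along a relation of $P$, it is constant along an added relation by~(A), and the pairs are disjoint. Moreover, $P_J$ is a rooted forest. Indeed, an upper cover of $k$ in $P_J$ is either the partner of $k$ or an upper cover of $k$ in $P$, and by (A) and (B) these candidates form a chain in $P_J$.

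Finally, for $k\in P$ put
\[
\chi_j(k)=1-\big|\{q\in Q_j: q\succeq k\text{ in }P\}\big|\in\{1,0,-1\}.
\]
The spectrum of $M^P$ is obtained by inserting these factors into the spectra of the forests $P_J$.

\begin{thm}\label{closed}
If $P$ has a pairing $Q_1,\dots,Q_m$, then
\[
\det(\lambda I-M^P)=\prod_{J\subseteq[m]}\ \prod_{T\text{ upset of }P_J}(\lambda-\ell_{J,T})^{d(P_J\setminus T)},
\qquad\text{where}\quad
\ell_{J,T}=\sum_{k\in T}x_k\prod_{\substack{j\in J\\ Q_j\subseteq T}}\chi_j(k).
\]
All the exponents are nonnegative.
\end{thm}

The case $m=0$ is Theorem~\ref{forest}.

\begin{exa}
Let $P$ have the covering relations $1\prec2\prec4$, $3\prec4$, $4\prec5$, $4\prec6$ and the single pair $\{5,6\}$. In both forests $P_J$, the upsets with nonzero exponent are $\{4,5,6\}$, $\{2,4,5,6\}$, and $[6]$, each with exponent~$1$. For $J=\emptyset$ we get the eigenvalues $x_4+x_5+x_6$, $x_2+x_4+x_5+x_6$, and $x_1+\dots+x_6$. Since $\chi_1$ is $0$ on the pair and $-1$ elsewhere, for $J=\{1\}$ we get $-x_4$, $-x_2-x_4$, and $-x_1-x_2-x_3-x_4$. This agrees with~\cite[Example~12]{PS18}.
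\end{exa}

\section{The case of one pair}\label{S:pair}

We use the description of promotion by sliding labels~\cite{Sch72,AKS14a}, without renumbering after each move. Encode $\pi$ by distinct integer labels on the elements of $P$ that increase from left to right in $\pi$. When $\pr_k$ is applied, the letter $k_0=k$ travels right until it meets the first letter $k_1\succ k_0$. Then $k_1$ travels on in the same way, and so on, until a maximal element $k_s$ reaches the end. Thus $k_{i+1}$ is the element above $k_i$ with the least label. We call $k_0\prec\dots\prec k_s$ the \emph{path}. In terms of labels, the move is this:
\begin{quote}
Discard the label of $k_0$, give $k_i$ the label of $k_{i+1}$ for $i<s$, and give $k_s$ a \emph{fresh} label, larger than all labels used so far. Labels off the path do not change.
\end{quote}

Fix a pairing of $P$. The \emph{type} of $\pi$ is the set $J$ of those $j$ for which $b_j$ precedes $a_j$. The linear extensions of type $J$ are exactly those of $P_J$.

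\begin{lem}\label{pair}
The path of $\pr_k$ depends only on $k$ and the type of $\pi$. The relative order of a pair $Q_j$ is
\begin{enumerate}
\item[(a)] unchanged, if no element of $Q_j$ is $\succeq k$;
\item[(b)] set so that $q$ comes last, if $q$ is the only element of $Q_j$ that is $\succeq k$;
\item[(c)] reversed, if both elements of $Q_j$ are $\succeq k$.
\end{enumerate}
\end{lem}

\begin{proof}
By (B), the path consists of $k$ and the earliest element of each level of the ladder above $k$, so the type determines it. If it passes through $q\in Q_j$, it misses the partner $q'$ of $q$. The new label of $q$ is fresh or comes from an element above $q$, which is above $q'$ by~(A). Either way $q$ ends up after $q'$.

In case (a) the path misses $Q_j$. In case (b), either $q=k$ or $\{q\}$ is a level above $k$, so the path passes through $q$. In case (c), $Q_j$ is a level above $k$, and the path passes through its earlier element.
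\end{proof}

For a word $w=w_1\cdots w_t$ in the alphabet $[n]$, put
\[
\pr_w=\pr_{w_t}\cdots\pr_{w_1},\qquad \chi_j(w)=\chi_j(w_1)\cdots\chi_j(w_t).
\]
By Lemma~\ref{pair}, $\pr_w$ acts on types, one pair at a time, and we write $wJ$ for the image of $J$. On the two orders of $Q_j$, a letter acts as the identity, a constant map, or the swap according as $\chi_j$ takes the value $1$, $0$, or $-1$ on it. The same then holds for words. Hence
\begin{equation}\label{two}
\text{$w$ fixes exactly $1+\chi_j(w)$ of the two orders of $Q_j$.}
\end{equation}

\section{Proof of Theorem~\ref{main}}\label{S:proof}

Linearity is immediate from Theorem~\ref{closed}. We first check that the recursion builds the forms in that theorem, and then prove the theorem itself.

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{closed}]
Here $F=P_\emptyset$. The permutation $s_J$ that exchanges $a_j$ and $b_j$ for all $j\in J$ is an isomorphism from $F$ to $P_J$. So the spectrum of $M^P$ consists of the forms $\ell_{J,s_JT}$, for $J\subseteq[m]$ and $T$ an upset of $F$, with multiplicity $d(F\setminus T)$. Those with $J=\emptyset$ make up the spectrum of $M^F$. It suffices to show that, for $j\notin J$, adding $j$ to $J$ changes $\ell=\ell_{J,s_JT}$ as in~\eqref{rule}.

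Let $U=s_JT$, an upset of $P_J$. For $i\ne j$ we have $\chi_i(a_j)=\chi_i(b_j)=\pm1$. So each of $a_j,b_j$ has a nonzero coefficient in $\ell$ exactly when it lies in $U$. Since $a_j\prec b_j$ in $P_J$, there are three cases.
\begin{itemize}
\item If $Q_j\subseteq U$, adding $j$ multiplies each $c_k$ by $\chi_j(k)$. This is the first line of~\eqref{rule}.
\item If $Q_j\cap U=\emptyset$, adding $j$ leaves $\ell$ unchanged. So does the first line of~\eqref{rule}, because $U$ contains nothing below $a_j$.
\item If $Q_j\cap U=\{b_j\}$, adding $j$ replaces $b_j$ by $a_j$ in $U$, with the same coefficient. This is the second line of~\eqref{rule}.\qedhere
\end{itemize}
\end{proof}

From now on $P$ is any poset with a pairing. The key point is that repeating a word erases all the original labels above its letters.

\begin{lem}\label{fixed}
Let $S$ be the upset of $P$ generated by the letters of $w$, and suppose $wJ=J$. Then $S$ is an upset of $P_J$, and $\pr_w$ has exactly $e(P_J\setminus S)$ fixed points of type $J$.
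\end{lem}

\begin{proof}
If $S\cap Q_j=\{q\}$, then $w$ puts $q$ last by Lemma~\ref{pair}. Since $wJ=J$, the element $q$ is the upper one of $Q_j$ in $P_J$. So $S$ is an upset of $P_J$.

Take $\pi$ of type $J$, with labels $1,\dots,n$, and apply $\pr_w$ a total of $n$ times, using $n+1,n+2,\dots$ as fresh labels. All paths lie in $S$, so the labels outside $S$ never change. Each application of $\pr_w$ discards the least label in $S$. Indeed, that label sits at a minimal element of $S$, which is a letter of $w$ and can lie on a path only as its start. Hence at the end all labels in $S$ are fresh. Their positions are determined by the sequence of paths, which by Lemma~\ref{pair} depends only on $w$ and $J$. Therefore
\[
\pr_w^{\,n}\pi=\delta\sigma,
\]
where $\delta$ is the restriction of $\pi$ to $P\setminus S$ and the word $\sigma$ does not depend on $\pi$.

For each $\delta\in\LL(P_J\setminus S)$, the linear extensions of type $J$ with restriction $\delta$ form a nonempty set. This set is mapped into itself by $\pr_w$ and to a single point by $\pr_w^{\,n}$, so it contains exactly one fixed point of $\pr_w$.
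\end{proof}

\begin{proof}[Proof of Theorem~\ref{closed}]
Throughout, $(J,T)$ ranges over the choices of $J\subseteq[m]$ and an upset $T$ of $P_J$. Let $w=w_1\cdots w_t$ and $S$ be as in Lemma~\ref{fixed}, and let $\fix(w)$ be the number of fixed points of $\pr_w$. A fixed point has a fixed type, so Lemma~\ref{fixed} and~\eqref{der} give
\[
\fix(w)=\sum_{(J,T):\ T\supseteq S}d(P_J\setminus T)\,[wJ=J],
\]
where the bracket is $1$ if $wJ=J$ and $0$ otherwise.

Given $T$, let $K=\{j:Q_j\subseteq T\}$. Changing $J\cap K$ affects neither the condition that $T$ is an upset of $P_J$ nor the poset $P_J\setminus T$. So we group together the terms with the same $T$ and the same $J\setminus K$. For $j\notin K$, the set $T$ contains at most the upper element of $Q_j$. As the letters of $w$ lie in $T$, Lemma~\ref{pair} shows that $w$ fixes the order that $J$ gives to $Q_j$. For $j\in K$ we use~\eqref{two}. Summing over one group, we get
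\[
\sum_J\,[wJ=J]=\prod_{j\in K}\big(1+\chi_j(w)\big)=\sum_J\ \prod_{j\in J\cap K}\chi_j(w).
\]
Let $c_{J,T}(k)$ be the coefficient of $x_k$ in $\ell_{J,T}$. The product $c_{J,T}(w_1)\cdots c_{J,T}(w_t)$ equals $\prod_{j\in J\cap K}\chi_j(w)$ if $T\supseteq S$, and it is $0$ otherwise. Thus
\begin{equation}\label{char}
\fix(w)=\sum_{(J,T)}d(P_J\setminus T)\,c_{J,T}(w_1)\cdots c_{J,T}(w_t).
\end{equation}

Now $\fix(w)=\tr(G_{w_1}\cdots G_{w_t})$. Multiplying~\eqref{char} by $x_{w_1}\cdots x_{w_t}$ and summing over all words of length $t$ gives
\[
\tr\big((M^P)^t\big)=\sum_{(J,T)}d(P_J\setminus T)\,\ell_{J,T}^{\,t}\qquad(t\geq0).
\]
Multiply by $\lambda^{-t-1}$ and sum over $t$. The result says that the two sides of the formula in the theorem have the same logarithmic derivative in $\lambda$. Both are monic rational functions of $\lambda$, so they are equal.

When $m=0$ the forms $\ell_{\emptyset,T}$ are distinct, so the exponents are nonnegative. Applying this case to each forest $P_J$ gives nonnegativity in general.
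\end{proof}

\begin{rem}
The induction in~\cite{PS18} also shows that the $G_k$ are simultaneously triangularizable. This too follows from~\eqref{char}, by Radjavi's theorem~\cite{Rad86} that a family of complex matrices is simultaneously triangularizable if the trace of a product of its members never depends on the order of the factors.
\end{rem}

\section{Other posets}\label{S:other}

Let $A_i$ be an antichain of size $i$. The next statement is~\cite[Conjecture~26]{PS18}, proved there when one edge is deleted.

\begin{cor}
If $P$ is obtained by deleting edges from the Hasse diagram of $A_i\oplus A_2$, then the characteristic polynomial of $M^P$ factors into linear terms.
\end{cor}

\begin{proof}
The single pair $A_2$ is a pairing of $P$, so Theorem~\ref{closed} applies.
\end{proof}

Call $P$ \emph{linear} if $\det(\lambda I-M^P)$ is a product of factors $\lambda-\ell$, where each $\ell$ is a linear form in the $x_k$ with complex coefficients. The hypothesis of Theorem~\ref{closed} cannot be weakened.

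\begin{thm}\label{converse}
A poset is linear if and only if it has a pairing.
\end{thm}

In particular, in a linear poset every element has at most two upper covers, and all nonzero coefficients of the eigenvalues are $\pm1$. These are two of the three assertions conjectured in~\cite{AKS14b}. The third was disproved in~\cite{PS18}.

\begin{proof}
Theorem~\ref{closed} gives one direction. We prove the other in three steps.

\smallskip
\emph{Step 1. Convex subposets of a linear poset are linear.} It suffices to treat the deletion of a minimal or a maximal element $y$. If $y$ is minimal, set $x_y=0$. The remaining operators preserve the set of linear extensions that begin with $y$, and act on it as they do on $\LL(P\setminus y)$. So $\det(\lambda I-M^{P\setminus y})$ divides a product of linear factors.

If $y$ is maximal, then $\pr_y$ moves $y$ to the end. Thus $G_y$, acting on row vectors, is a projection onto the span of the words $\sigma y$ with $\sigma\in\LL(P\setminus y)$. For $k\neq y$ we have $\pr_y\pr_k(\sigma y)=(\pr_k\sigma)y$. So, in a basis adapted to the image and kernel of $G_y$,
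\[
(\lambda+x_y)I-M^P=\begin{pmatrix}\lambda I-M^{P\setminus y}&*\\ *&x_yI+*\end{pmatrix},
\]
where the starred blocks do not involve $x_y$. The determinant is a product of linear factors, and hence so is its leading coefficient in $x_y$, which is $\det(\lambda I-M^{P\setminus y})$.

\smallskip
\emph{Step 2. The following posets are not linear:}
\[
V_1:\ 1\prec2\prec3,\ 1\prec4;\qquad V_2:\ 1\prec2,3,4;\qquad W:\ 1\prec3,4,\ \ 2\prec4,5.
\]
Set $x_1=u$ in each case. Set $x_3=v$ for $V_1$, $x_2=x_3=v$ for $V_2$, and $x_2=v$ for $W$. Set all other variables to $0$. For $V_1$ and $V_2$, sort the linear extensions into three classes by the position of~$4$, from left to right. For $W$, sort them into four classes by the relative order of $3,4,5$: the letter $4$ comes first, the letter $4$ comes last, the order is $345$, or the order is $543$. The functions constant on classes form an invariant subspace, on which the transition matrix acts, respectively, by
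\[
\begin{pmatrix}v&0&u\\u&v&0\\0&u+v&0\end{pmatrix},\qquad
\begin{pmatrix}2v&0&u\\u+v&v&0\\0&u+2v&0\end{pmatrix},\qquad
\begin{pmatrix}0&u+v&0&0\\0&0&v&u\\u&v&0&0\\v&u&0&0\end{pmatrix}.
\]
The characteristic polynomials of these matrices have the factors
\[
\lambda^2+(u-v)\lambda+u^2,\qquad \lambda^2+(u-v)\lambda+u(u+v),\qquad \lambda^2+(u+v)\lambda+2uv.
\]
None of the three discriminants is a square in $\mathbb C[u,v]$.

\smallskip
\emph{Step 3. A poset with no convex copy of $V_1$, $V_2$, or $W$ has a pairing.} Let $R_k$ be the set of elements strictly above $k$, and let $a$ be an upper cover of $k$. At most one element of $R_k$ is incomparable to $a$. Otherwise the first two such elements in some linear extension, together with $k$ and $a$, would form a convex copy of $V_1$ or $V_2$. Hence, if $R_k\ne\emptyset$, either
\[
R_k=\{a\}\oplus R_a,\qquad\text{or}\qquad R_k=\{a,b\}\oplus R_a\ \text{ with $a,b$ incomparable and $R_a=R_b$.}
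\]
Take as pairs the sets $\{a,b\}$ that arise in the second case. Then (A) holds, and (B) follows by induction from the top.

It remains to see that the pairs are disjoint. Suppose $k$ has upper covers $a,b$ and $k'$ has upper covers $b,c$, with $a\ne c$. Then $R_a=R_b=R_c$. So $\{k,k',a,b,c\}$ is the upset generated by $k$ and $k'$ with the upset $R_b$ removed. It is a convex copy of $W$, a contradiction.
\end{proof}

\end{document}
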